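\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\Vbar{\overline V}
\def\Wbar{\overline W}
\def\tpi{\widetilde\pi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[subsubsection]{Condition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title[Local Langlands in families: a short proof]
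{A short proof of the Emerton--Helm theorem\\ on local Langlands in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the
main theorem of Emerton and Helm \cite{EH}. That theorem characterizes
the family of representations of $\GL_n(E)$ attached to a $p$-adic
family of representations of the Galois group $G_E$, where $E$ is a
non-archimedean local field of residue characteristic $\ell\neq p$.

\subsection{The theorem of Emerton and Helm}

Let $A$ be a complete Noetherian local ring whose residue field
$k=A/\fm$ is finite of characteristic $p$, and let
$\rho:G_E\to\GL_n(A)$ be $\fm$-adically continuous. For a prime $\fp$
of $A[1/p]$, with residue field $\kappa(\fp)$, put
$\rho_\fp:=\kappa(\fp)\otimes_A\rho$. The generic local Langlands
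correspondence of Breuil and Schneider, recalled
in~\ref{subsec:definition}, attaches to $\rho_\fp$ a non-zero
admissible smooth representation $\pi(\rho_\fp)$ of $G:=\GL_n(E)$ over
$\kappa(\fp)$. Its smooth contragredient is denoted $\tpi(\rho_\fp)$.

\begin{theorem}\label{thm:main}
Assume that $A$ is reduced and $p$-torsion free. Consider admissible
smooth $A[G]$-modules $V$ with the following properties.
\begin{enumerate}
\item $V$ is $A$-torsion free; that is, $V$ embeds in
$\prod_\fa\kappa(\fa)\otimes_AV$, the product being over the minimal
primes of $A$.
\item $\kappa(\fa)\otimes_AV\cong\tpi(\rho_\fa)$ for every minimal
prime $\fa$.
\item The cosocle of $\Vbar:=V/\fm V$ is absolutely irreducible and
generic, and no Jordan--H\"older factor of the kernel of the map from
$\Vbar$ to its cosocle is generic.
\end{enumerate}
Any two such modules are isomorphic. Moreover, for any such $V$:
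\begin{enumerate}
\setcounter{enumi}{3}
\item There is a dense open subset $U\subset\Spec A[1/p]$ such that
$\tpi(\rho_\fp)\cong\kappa(\fp)\otimes_AV$ for all $\fp\in U$.
\item $V$ is a cyclic $A[G]$-module, and $\End_{A[G]}(V)=A$.
\end{enumerate}
\end{theorem}

This contains \cite[Thm.~1.1.1]{EH}, whose part~(4) asks only for a
non-zero surjection $\tpi(\rho_\fp)\to\kappa(\fp)\otimes_AV$ on a
dense open set. Part~(5) comes from \cite[Thm.~6.2.1]{EH}, the version
for a finite set of places, which the same argument proves
(Remark~\ref{rem:places}).

\begin{remark}
The theorem does not assert that $V$ exists; for that, see \cite{He}
and \cite{HM}. We do not treat the further results of \cite{EH} on
fibres at prescribed points (Theorems~6.2.5 and~6.2.6 there), or its
mod~$p$ correspondence.
\end{remark}

\subsection{The method, and its relation to earlier work}

In \cite{EH}, uniqueness rests on a theory of Bernstein--Zelevinsky
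derivatives and Kirillov models over $W(k)$-algebras. Part~(4) is
deduced from a specialization theorem, which requires the genericity of
the socle of $\pi(\rho_\fp)$, embeddings between standard modules, and
Zelevinsky's description of orbit closures. Helm \cite{He} later used
the integral Bernstein centre to realize the modules $V$ as quotients of
a universal co-Whittaker module; see also \cite[\S2.2]{Ba}. Disegni
\cite{Di} developed the same approach over bases of characteristic
zero, where he proves uniqueness and interpolation theorems.

The proof below uses none of these tools. It consists of two
observations. The first is that a module satisfying~(3) is determined
by its annihilator in the Hecke algebra, and that (1) and~(2) prescribe
this annihilator. No property of generic representations is involved,
not even the uniqueness of Whittaker models. The second is that two
finitely generated families with the same generic fibre agree over a
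non-empty open set. Comparing $V$ with a family of induced
representations then gives~(4), with no need to study how
$\pi(\rho_\fp)$ degenerates.

Several ingredients are borrowed. The plan of generating $V$ from an
$A$-module of rank one is that of \cite[\S6.3]{EH}, as is the use of an
induced family; here the image of a single idempotent replaces the top
derivative. Lifting idempotents to exploit residual multiplicity one is
a classical device, used for instance in \cite[\S1.4]{BC}, and a related
uniqueness statement for lattices is \cite[Lem.~4.1.1]{EGS}. Our
idempotent is constructed in the same way as Hida's ordinary projector.
Lemma~\ref{lem:induced} is an easy case of Bernstein's theorem that
parabolic induction preserves finite generation
\cite[Variante~3.11]{BD}, and we prove it by the contraction argument
of Jacquet's lemma.

\subsection{The plan of the paper}

Section~\ref{sec:general} proves the statement about annihilators for a
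general group, and Section~\ref{sec:gln} shows that induced families
are finitely generated. Section~\ref{sec:zero} recalls the definition
of $\pi(\rho_\fp)$ and spreads it out from a generic point.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:families}.

\section{Representation theory --- locally profinite groups}
\label{sec:general}

\subsection{Hecke algebras}

In this section $G$ is any unimodular locally profinite group having a
compact open subgroup $K_0$ of pro-order prime to $p$. The letters $K$
and $K'$ denote open subgroups of $K_0$.

Give $K_0$ volume one, and let $\cH$ be the convolution algebra of
locally constant, compactly supported functions $G\to A$. It acts on
every smooth $A[G]$-module, and submodules and homomorphisms are the
same over $\cH$ as over $A[G]$. Let $e_K\in\cH$ be the idempotent that
averages over $K$, and put $\cH_K:=e_K\cH e_K$. The functor
$V\mapsto V^K=e_KV$ is exact and commutes with extension of scalars.
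Admissibility of $V$ means that each $V^K$ is finitely generated
over~$A$. We need three standard facts.

\begin{lemma}\label{lem:hecke}
Let $V$ be an admissible smooth $A[G]$-module, and let $\sigma$ be an
irreducible smooth $k[G]$-module with $\sigma^K\neq0$.
\begin{enumerate}
\item A vector of $V$ whose image generates $\Vbar=V/\fm V$ generates
$V$.
\item The $\cH_K$-module $\sigma^K$ is simple, and is absolutely simple
if $\sigma$ is absolutely irreducible.
\item If $\sigma^K$ is a subquotient of $V^K$, then $\sigma$ is a
subquotient of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Nakayama's lemma to each $V^{K'}$. For (2), if
$0\neq s\in\sigma^K$ then $\cH_Ks=e_K\cH s=\sigma^K$, and the same
argument applies over $\overline k$.

For (3), choose $y\in V^K$ and an $\cH_K$-linear map
$\cH_Ky\to\sigma^K$ sending $y$ to some $s\neq0$. Suppose that
$h\in\cH$ kills $y$. Then $e_K\cH he_K$ kills $y$, and hence $s$. So
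$(\cH hs)^K=0$, and $hs=0$ by the irreducibility of $\sigma$. Thus
$hy\mapsto hs$ is a well-defined surjection $\cH y\to\sigma$.
\end{proof}

\subsection{Modules determined by their annihilators}

Fix an arbitrary set $\cG$ of isomorphism classes of irreducible smooth
$k[G]$-modules, and consider the following condition on an admissible
smooth $A[G]$-module $V$.

\begin{condition}\label{cond:head}
$\Vbar$ has a proper subrepresentation $\rad\Vbar$ containing every
proper subrepresentation. The quotient $\Vbar/\rad\Vbar$ is absolutely
irreducible and lies in $\cG$, and no irreducible subquotient of
$\rad\Vbar$ lies in $\cG$.
\end{condition}

\begin{theorem}\label{thm:ann}
If $V$ and $W$ satisfy Condition~{\em\ref{cond:head}} and
$\Ann_\cH V=\Ann_\cH W$, then $V\cong W$. Furthermore, $V$ is cyclic,
and each $A[G]$-endomorphism of $V$ is multiplication by an element
of~$A$.
\end{theorem}

\begin{proof}
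Put $\sigma:=\Vbar/\rad\Vbar$, choose $K$ with $\sigma^K\neq0$, and let
$X:=V^K\oplus W^K$. The $\cH_K$-module $X/\fm X$ is finite dimensional
over $k$, and $\sigma^K$ is an absolutely simple Jordan--H\"older
factor of it. By the density theorem, some $t\in\cH_K$ acts as a
projector of rank one on $\sigma^K$, and as zero on every factor not
isomorphic to $\sigma^K$.

The image $B$ of $\cH_K$ in $\End_A(X)$ is a finite $A$-module, and so
is the inverse limit of the finite rings $B/\fm^iB$. In a finite ring
the sequence $t^{j!}$ is eventually constant and idempotent. It
therefore converges in $B$ to an idempotent. Let $e\in\cH_K$ be any
preimage of the limit. Then $e$ acts idempotently on $V$ and $W$, and
it acts as $t$ does on each Jordan--H\"older factor of $X/\fm X$. Hence
$eV$ and $eW$ are $A$-module direct summands of $V^K$ and $W^K$, and
\begin{equation}\label{eqn:mult}
\dim_k(k\otimes_AeV)=[\Vbar^K:\sigma^K],\qquad
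\dim_k(k\otimes_AeW)=[\Wbar^K:\sigma^K],
\end{equation}
where the brackets denote Jordan--H\"older multiplicities.

Since $\sigma\in\cG$, it is not a subquotient of $\rad\Vbar$. By
Lemma~\ref{lem:hecke}(3) the first multiplicity is one, so $eV=Av$ for
some $v$, by Nakayama's lemma. The image of $v$ in $\sigma$ spans
$e\sigma\neq0$. Its image in $\Vbar$ thus lies outside $\rad\Vbar$, and
so generates $\Vbar$. By Lemma~\ref{lem:hecke}(1), $V=\cH v$.

As $e$ does not annihilate $V$, it does not annihilate $W$. By
Nakayama's lemma the second multiplicity in~\eqref{eqn:mult} is
positive, and so $\sigma$ is a subquotient of $\Wbar$. Since
$\sigma\in\cG$, this forces $\sigma\cong\Wbar/\rad\Wbar$. The previous
paragraph now applies to $W$, and gives a vector $w$ with $eW=Aw$ and
$W=\cH w$. For $h\in\cH$ we have
$$hv=0\iff he\in\Ann_\cH V\iff he\in\Ann_\cH W\iff hw=0.$$
Thus $hv\mapsto hw$ is an isomorphism $V\to W$. Finally, an
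endomorphism of $V$ preserves $eV=Av$, so it multiplies the generator
$v$ by an element of $A$.
\end{proof}

\subsection{Descent of isomorphisms}

The Noether--Deuring theorem holds in the following form, with the
usual proof.

\begin{lemma}\label{lem:descent}
Let $\Omega/\kappa$ be an extension of fields of characteristic zero,
and let $X$ and $Y$ be admissible smooth $\kappa[G]$-modules, with $X$
finitely generated. If
$\Omega\otimes_\kappa X\cong\Omega\otimes_\kappa Y$, then $X\cong Y$.
\end{lemma}

\begin{proof}
Choose $K$ such that $X^K$ generates $X$. Then $Y^K$ generates $Y$, as
it does so after extending scalars. Expand a given isomorphism as
$\sum c_j\otimes\phi_j$, where $(c_j)$ is a $\kappa$-basis of $\Omega$
and $\phi_j\in\Hom_{\kappa[G]}(X,Y)$. The sum is finite because $X$ is
finitely generated. In bases of $X^K$ and $Y^K$, the polynomial
$\det(\sum T_j\phi_j|_{X^K})$ is non-zero. As $\kappa$ is infinite,
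some $\kappa$-linear combination $\phi$ of the $\phi_j$ maps $X^K$ onto
$Y^K$. Then $\phi$ is surjective, and it is injective because
$\dim X^{K'}=\dim Y^{K'}<\infty$ for all $K'$.
\end{proof}

\section{Representation theory --- induced families for $\GL_n$}
\label{sec:gln}

\subsection{Finite generation}\label{subsec:induced}

From now on $G=\GL_n(E)$, and $q$ is the order of the residue field of
$E$. Let $P$ be a block upper triangular parabolic subgroup, $L$ its
block diagonal Levi subgroup, and $N^-$ the unipotent radical of the
opposite parabolic. Let $F$ be a field of characteristic zero with a
chosen square root of $q$, and write $\Ind_P^G$ for normalized
induction.

Suppose given an absolutely irreducible admissible representation
$\delta$ of $L$ over $F$, a commutative $F$-algebra $R$, and a
character $\chi:L\to R^\times$ trivial on all compact subgroups. Define
the $R[G]$-module
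$$M(\delta,\chi):=\Ind_P^G(\widetilde\delta\otimes\chi^{-1}),$$
where $\widetilde\delta$ is the contragredient of $\delta$. Restricting
functions to $G_0:=\GL_n(\mathcal O_E)$ identifies it with
$R\otimes_F\Ind_{P\cap G_0}^{G_0}\widetilde\delta$. It is therefore
admissible and free over $R$, and its formation commutes with base
change. When $R$ is a field it is the contragredient of
$\Ind_P^G(\delta\otimes\chi)$, since normalized induction commutes with
contragredients \cite[Prop.~2.3]{BZ}, \cite[I.5]{Vi}.

\begin{lemma}\label{lem:induced}
The module $M=M(\delta,\chi)$ is finitely generated over $R[G]$.
\end{lemma}

\begin{proof}
Choose a principal congruence subgroup $K$ of positive level with
$\delta^{K\cap L}\neq0$. It suffices to show that $M^K$ generates $M$.
Suppose instead that $C:=M/R[G]M^K$ is non-zero. Since $C$ is
admissible, Nakayama's lemma gives a residue field $\kappa$ of $R$ with
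$\kappa\otimes_RC\neq0$, and so we may assume that $R$ is a field. The
contragredient of $C$ is then a non-zero subrepresentation
$W\subset\Ind_P^G(\delta\otimes\chi)$ with $W^K=0$.

The values at $1$ of the functions in $W$ form a non-zero $L$-stable
subspace of $R\otimes_F\delta$, and hence fill it. So there is
$\varphi\in W$ such that $\varphi(1)$ is non-zero and fixed by
$K\cap L$. Choose $z$ in the centre of $L$ for which
$z^{-1}(K\cap N^-)z$ is small enough to fix $\varphi$. Then $z\varphi$
is fixed by $K\cap N^-$, while $(z\varphi)(1)=\varphi(z)$ is again
non-zero and fixed by $K\cap L$. Now $K=(K\cap P)(K\cap N^-)$, and
$K\cap P$ projects onto $K\cap L$, so $z\varphi$ is constant on $K$.
Its average over $K$ is thus a non-zero element of $W^K$, a
contradiction.
\end{proof}

\section{The correspondence at points of characteristic zero}
\label{sec:zero}

\subsection{The definition of Breuil and Schneider}
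\label{subsec:definition}

We recall the definition of the representations $\pi(\rho_\fp)$ that
appear in the statement of Theorem~\ref{thm:main}, following
\cite[\S8]{De}, \cite[\S4]{BS} and \cite[\S\S4.1--4.2]{EH}. Fix a
geometric Frobenius element $\Phi$ of the Weil group $W_E$, and a
non-zero continuous homomorphism $t_p$ from the inertia group $I_E$ to
$\Q_p$. Unramified characters of $W_E$ are regarded as characters of
general linear groups over $E$, via class field theory and the
determinant.

Let $\Omega_\fp$ be an algebraic closure of $\kappa(\fp)$. The monodromy
theorem and the Jordan decomposition give a unique expression
\begin{equation}\label{eqn:WD}
\rho_\fp(\Phi^m\tau)=u^m\,r(\Phi^m\tau)\exp\bigl(t_p(\tau)N\bigr)
\qquad(m\in\Z,\ \tau\in I_E),
\end{equation}
in which $(r,N)$ is a Frobenius-semisimple Weil--Deligne representation
on $\Omega_\fp^n$, and $u$ is a unipotent matrix commuting with $r$
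and $N$. One can write
\begin{equation}\label{eqn:sum}
(r,N)\cong\bigoplus_{i=1}^b\Sp(r_i,d_i)\otimes\chi_i.
\end{equation}
Here the $\chi_i:W_E\to\Omega_\fp^\times$ are unramified, and the $r_i$
are absolutely irreducible smooth representations of $W_E$ over a finite
extension $F$ of $\Q_p$, embedded in $\Omega_\fp$ and containing a
chosen square root of $q$. The indecomposable Weil--Deligne
representation $\Sp(r_i,d_i)$ is defined over $F$, and has underlying
$W_E$-module $\bigoplus_{0\leq a<d_i}|\cdot|^ar_i$.

The summands are ordered so that none precedes a later one. This means
that
\begin{equation}\label{eqn:order}
r_j\otimes\chi_j\not\cong|\cdot|^ar_i\otimes\chi_i
\quad\text{if } i<j \text{ and } \max(1,d_i-d_j+1)\leq a\leq d_i.
\end{equation}
Let $\delta_i$ be the generalized Steinberg representation corresponding
to $\Sp(r_i,d_i)$ under the unitary local Langlands correspondence. It
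is absolutely irreducible and defined over $F$. On the appropriate Levi
subgroup $L$, put
$\delta:=|\det|^{(1-n)/2}\otimes(\delta_1\otimes\dots\otimes\delta_b)$
and $\chi:=\chi_1\otimes\dots\otimes\chi_b$. Then $\pi(\rho_\fp)$ is
the representation over $\kappa(\fp)$ such that, for any choices as
above,
$\Omega_\fp\otimes\pi(\rho_\fp)\cong\Ind_P^G(\delta\otimes\chi)$.
Passing to contragredients, we have
\begin{equation}\label{eqn:def}
\Omega_\fp\otimes_{\kappa(\fp)}\tpi(\rho_\fp)\cong M(\delta,\chi).
\end{equation}

\subsection{Spreading out from a generic point}

\begin{prop}\label{prop:spread}
Let $\fa$ be a minimal prime of $A[1/p]$. There exist a finitely
generated $A$-subalgebra $R_0\subset\Omega_\fa$ and a finitely generated
smooth $R_0[G]$-module $M$, free over $R_0$, with the following
property. For every prime $\fp$ of $A[1/p]$ and every $A$-algebra map
$x:R_0\to\Omega_\fp$,
$$\Omega_\fp\otimes_{R_0,x}M\cong
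\Omega_\fp\otimes_{\kappa(\fp)}\tpi(\rho_\fp).$$
\end{prop}

\begin{proof}
Apply~\ref{subsec:definition} to $\rho_\fa$, and choose
$g\in\GL_n(\Omega_\fa)$ realizing the isomorphism~\eqref{eqn:sum}.
Non-isomorphic irreducible representations have different characters.
So for each of the finitely many triples $(i,j,a)$
in~\eqref{eqn:order}, we can choose $w\in W_E$ with
$$c_{ija}:=\chi_j(w)\tr r_j(w)-|w|^a\chi_i(w)\tr r_i(w)\neq0.$$
Let $R_0$ be generated over $A$ by $F$, the entries of $g^{\pm1}$ and
$u^{\pm1}$, the elements $\chi_i(\Phi)^{\pm1}$, and the elements
$c_{ija}^{-1}$. Let $M:=M(\delta,\chi)$, formed over $R_0$.
By~\ref{subsec:induced} it is free over $R_0$ and finitely generated
over $R_0[G]$.

Both \eqref{eqn:WD} and \eqref{eqn:sum} are now identities between
matrices over $R_0$, and we may apply $x$ to them. The matrix $x(u)$ is
unipotent and commutes with $x(r)$ and $x(N)$. The pair $(x(r),x(N))$
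is isomorphic, via $x(g)$, to
$\bigoplus_i\Sp(r_i,d_i)\otimes(x\circ\chi_i)$, which is
Frobenius-semisimple. By uniqueness, we have obtained the
expression~\eqref{eqn:WD} for $\rho_\fp$, together with a
decomposition~\eqref{eqn:sum}. It satisfies~\eqref{eqn:order} because
$x(c_{ija})\neq0$. Hence, by~\eqref{eqn:def},
\[
\Omega_\fp\otimes_{\kappa(\fp)}\tpi(\rho_\fp)\cong M(\delta,x\circ\chi)
\cong\Omega_\fp\otimes_{R_0,x}M.\qedhere
\]
\end{proof}

\section{The correspondence in families}\label{sec:families}

\subsection{The set-up}

Let $A$ be reduced and $p$-torsion free, and let $V$ satisfy (1)--(3)
of Theorem~\ref{thm:main}. The group $G$ has an open pro-$\ell$
subgroup, so Section~\ref{sec:general} applies. Take $\cG$ to consist
of the generic irreducible representations.

Condition~\ref{cond:head} is a restatement of~(3), provided that each
proper subrepresentation of $\Vbar$ lies in a maximal one. This is
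clear if $\Vbar$ is understood to have finite length, as in
\cite[\S6.3]{EH}, but that assumption is unnecessary. Indeed, a
finitely generated admissible representation of $G$ in characteristic
different from $\ell$ has finite length \cite[II.5.10]{Vi}. So if $Y$
is a non-zero quotient of $\Vbar$, then its contragredient has an
irreducible subrepresentation, and $Y$ has an irreducible quotient.

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of uniqueness and of part~{\em(5)}]
By (1) and (2),
$$\Ann_\cH V=\bigcap_\fa\Ann_\cH\bigl(\kappa(\fa)\otimes_AV\bigr)
=\bigcap_\fa\Ann_\cH\tpi(\rho_\fa),$$
which depends only on $\rho$. Theorem~\ref{thm:ann} shows that $V$ is
unique up to isomorphism, that it is cyclic, and that
$A\to\End_{A[G]}(V)$ is surjective. This map is injective because $A$
is reduced and each $\kappa(\fa)\otimes_AV$ is non-zero.
\end{proof}

\begin{proof}[Proof of part~{\em(4)}]
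It suffices to obtain the required isomorphisms on a neighbourhood of
each minimal prime $\fa$, since the union of these neighbourhoods is
dense. Choose $f\in pA$ outside $\fa$ and inside every other minimal
prime. Then $A_f$ is a domain with fraction field $\kappa(\fa)$, and
$V_f\subset\kappa(\fa)\otimes_AV$ by~(1).

Take $R_0$ and $M$ from Proposition~\ref{prop:spread}. By~(2), and that
proposition for the inclusion $R_0\subset\Omega_\fa$, we may identify
$$\Pi:=\Omega_\fa\otimes_AV=\Omega_\fa\otimes_{R_0}M.$$
Write a generator of $V$ as an $\Omega_\fa$-linear combination of
elements of $M$. Likewise, write each of finitely many generators of
$M$ as an $\Omega_\fa$-linear combination of elements of $V$. Let
$R\subset\Omega_\fa$ be generated over $R_0$ by $1/f$ and the finitely
many coefficients that occur. Then $V$ and $M$ have the same $R$-span
in $\Pi$.

The algebra $R$ is generated over $A_f$ by finitely many elements
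algebraic over $\kappa(\fa)$. After replacing $f$ by a multiple outside
$\fa$, and localizing $R$ accordingly, we may thus assume that $R$ is a
finite free $A_f$-module. By flatness,
$$R\otimes_AV\subset\Frac(R)\otimes_AV\subset\Pi.$$
Also $R\otimes_{R_0}M\subset\Pi$, as $M$ is free over $R_0$. The
equality of spans is therefore an isomorphism of $R[G]$-modules
$$R\otimes_AV\cong R\otimes_{R_0}M.$$

Let $\fp\in\Spec A_f$. As $\kappa(\fp)\otimes_AR$ is a non-zero finite
$\kappa(\fp)$-algebra, there is an $A$-algebra map $R\to\Omega_\fp$.
Base change along it, together with Proposition~\ref{prop:spread},
gives
$$\Omega_\fp\otimes_AV\cong\Omega_\fp\otimes_{R_0}M\cong
\Omega_\fp\otimes_{\kappa(\fp)}\tpi(\rho_\fp).$$
Lemma~\ref{lem:descent} now shows that
$\kappa(\fp)\otimes_AV\cong\tpi(\rho_\fp)$.
\end{proof}

\begin{remark}\label{rem:places}
Let $S$ be a finite set of finite places of a number field, none above
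$p$, with completions $E_v$, and let $\rho_v:G_{E_v}\to\GL_n(A)$ be
continuous for $v\in S$. Section~\ref{sec:general} applies equally to
the group $\prod_{v\in S}\GL_n(E_v)$. Hypothesis~(3) of
\cite[Thm.~6.2.1]{EH}, that the contragredient of $\Vbar$ be
essentially AIG, gives Condition~\ref{cond:head} by duality. Replacing
$\tpi(\rho_\fa)$ by $\bigotimes_v\tpi(\rho_{v,\fa})$ in the first of
the two proofs above, one obtains that theorem as well.
\end{remark}

\end{document}
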